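# THE STRUCTURE-THEOREM FOR AN ARBITRARY SUBALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Soergel's Structure-theorem for modules over a complex semisimple Lie algebra that are locally finite over any given subalgebra, with prescribed types and at any generalized central character. The theorem extends to Ext-groups, in a range of degrees that cannot be enlarged in general. We determine the subalgebras for which it can be expressed through translation to the most singular central character, and derive an Endomorphism-theorem for them.

**Table of Contents**

1. Modules with large annihilator
2. A subalgebra in general position
3. Embedding into $\mathcal D$-modules
4. Adjoining logarithms
5. The Structure-theorem
6. Applications to translation functors

## 0. Introduction

The subject of this paper is a rigidity property of injective representations of a complex semisimple Lie algebra $\mathfrak g$.

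On an integral block of the category $\mathcal O$, Soergel's functor $\mathbb V$ kills all simple modules but the one of largest Gelfand–Kirillov dimension. His Structure-theorem [So] says that $\mathbb V$ is nevertheless bijective on $\operatorname{Hom}(I,M)$ whenever $I$ is injective. The customary version, with projectives, follows by duality. Beilinson and Ginzburg [BG] treated $\mathbb V$ as translation to the most singular central character. Using $\mathcal D$-modules, they showed that this translation is a quotient functor on arbitrary $\mathfrak g$-modules, and they proposed applying this to Harish-Chandra modules. Their analysis of injectives, however, depends on dual Verma modules.

The theorem has since been carried over to several other categories. Stroppel [St] proved it for parabolic category $\mathcal O$, building on [KSX]. Losev [Lo] obtained a version with values in modules over finite $W$-algebras. Bezrukavnikov and Vilonen [BV] proved it for Harish-Chandra modules of quasi-split real groups at regular integral central character. Ionov and Yun [IY] gave a geometric version for these groups, and left the other real groups for future work. In all these settings a block has finitely many simple objects.

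We show that none of these restrictions is needed. Let $\mathfrak k\subset\mathfrak g$ be *any* Lie subalgebra. It need not be spherical, reductive or algebraic. Let $\mathcal F$ be any class of finite-dimensional $\mathfrak k$-modules closed under finite direct sums, subquotients, and tensoring with finite-dimensional $\mathfrak g$-modules. Consider the $\mathfrak g$-modules with a given generalized central character which are sums of members of $\mathcal F$. Measure such a module $M$ by $d(M)$, half the Gelfand–Kirillov dimension of the enveloping algebra modulo the annihilator (see §1), and let $d$ be the largest value that occurs. Our main result, Theorem 5.1, says that every injective object $I$ of this category satisfies

$$\operatorname{Ext}^i(I,M)=0\qquad\text{if } d(M)<d\ \text{ and }\ i\le d-d(M).$$

The cases $i=0,1$ give the Structure-theorem for the quotient by the modules with $d(M)<d$. The range of $i$ is sharp for every value of $d-d(M)$. The result covers all real groups, Whittaker modules, weight modules, and the category of all $\mathfrak g$-modules with a given generalized central character.

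As in [BG], we verify the assertion for modules coming from an open subset of a flag manifold, and propagate it by tensoring with finite-dimensional modules. A theorem of Beilinson and Bernstein [BB2] shows that there are enough such modules. In place of the dual Verma module we use $\mathcal D$-modules with certain logarithms adjoined, an algebraic relative of the free-monodromic sheaves of [BY], [IY]. The decisive step uses one further logarithm, which in general takes us outside the category. It was suggested by Knop's device of replacing a $G$-variety by a cone over it, cf. [Kn].

Section 1 contains homological preparations, and §2 attaches to $\mathfrak k$ an affine open subset of a partial flag manifold. In §3 we embed our modules into $\mathcal D$-modules on that subset. The main work is done in §4, and the Structure-theorem is deduced in §5. In §6 we return to the translation functors of [BG].

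## 1. Modules with large annihilator

Let $G$ be the simply connected group of $\mathfrak g$, let $U$ be the enveloping algebra, and $Z$ its center. The letter $E$ always denotes a finite-dimensional $\mathfrak g$-module.

For a maximal ideal $\chi\subset Z$, let $\mathrm{Mod}_\chi$ be the category of $U$-modules in which each element is killed by a power of $\chi$. Finite generation is not required. Let $\mathrm{Mod}$ consist of finite direct sums of such modules, for various $\chi$. It is stable under $E\otimes(\cdot)$, and there are no Ext's between components with distinct $\chi$.

For finitely generated $M\in\mathrm{Mod}$ put
$$d(M)=\tfrac12\operatorname{GKdim}(U/\operatorname{Ann}M).$$
This is an integer if $M\ne0$. For arbitrary $M$ take the maximum over finitely generated submodules. The modules with $d(M)\le e$ form a subcategory $\mathrm{Mod}^{\le e}$ stable under subquotients, extensions, directed unions and $E\otimes(\cdot)$. For $M$ in the category $\mathcal O$ one has $d(M)=\operatorname{GKdim}M$. See [Ja, Kap. 8, 10] for these facts.

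Fix $\chi$ and an integer $e\ge0$. Let $\widehat Z$ be the $\chi$-adic completion of $Z$, and put $\widehat U=U\otimes_Z\widehat Z$. This algebra is noetherian, is flat over $U$, and acts on every object of $\mathrm{Mod}_\chi$.

**Lemma 1.1.** *There is a two-sided ideal $J\subset\widehat U$ such that, for $M\in\mathrm{Mod}_\chi$, one has $d(M)\le e$ if and only if $JM=0$.*

*Proof.* The algebra $U_n=U/\chi^nU$ has finite length as a bimodule [Ja, Kap. 6]. So it has a smallest ideal $J_n$ with $\operatorname{GKdim}(U_n/J_n)\le 2e$. By minimality, $J_{n+1}$ maps onto $J_n$. Let $J$ be the intersection of the preimages of the $J_n$ in $\widehat U$.

By Kostant's theorem, each $G$-isotypic component of $\widehat U$ is finite over $\widehat Z$, hence complete. Lifting successively within such a component, we see that $J$ maps onto every $J_n$. The lemma follows. $\square$

The ideal $J$ is generated, as a right ideal, by a finite-dimensional $\operatorname{ad}\mathfrak g$-stable subspace. Repeating this with the successive kernels gives a resolution by $U$-$\widehat U$-bimodules
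$$\cdots\to E_2\otimes\widehat U\to E_1\otimes\widehat U\to E_0\otimes\widehat U\to\widehat U/J\to0,\qquad E_0=\mathbb C.\tag{1.2}$$
Here $\mathfrak g$ acts diagonally on the left. For $M\in\mathrm{Mod}_\chi$ put
$$T_q(M)=\operatorname{Tor}_q^{\widehat U}(\widehat U/J,M)=H_q(E_\bullet\otimes M).$$
This module is killed by $J$, and $Z$ acts on it through its action on $M$. Hence it lies in $\mathrm{Mod}_\chi^{\le e}$.

**Definition.** A module $M\in\mathrm{Mod}$ is *$(e,n)$-acyclic* if $\operatorname{Ext}^q_U(M,X)=0$ for all $q\le n$ and all $X\in\mathrm{Mod}^{\le e}$.

**Lemma 1.3.** *Let $M\in\mathrm{Mod}_\chi$.*

(i) *If $q$ is the least degree with $T_q(M)\neq0$, then $\operatorname{Ext}_U^q(M,T_q(M))\ne0$. The module $M$ is $(e,n)$-acyclic if and only if $T_q(M)=0$ for all $q\le n$.*

(ii) *Acyclicity is preserved by direct summands, extensions, directed unions and $E\otimes(\cdot)$.*

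(iii) *Let $\mathcal C\subset\mathrm{Mod}$ be a full subcategory closed under finite sums, subquotients and $E\otimes(\cdot)$. If $M\in\mathcal C_\chi:=\mathcal C\cap\mathrm{Mod}_\chi$ is $(e,n)$-acyclic, then $\operatorname{Ext}^q_{\mathcal C_\chi}(M,X)=0$ for all $q\le n$ and all $X\in\mathcal C_\chi$ with $d(X)\le e$.*

*Proof.* For $X\in\mathrm{Mod}_\chi^{\le e}$, change of rings gives
$$R\operatorname{Hom}_U(M,X)=R\operatorname{Hom}_{\widehat U}(M,X)=R\operatorname{Hom}_{\widehat U/J}\bigl(\widehat U/J\otimes^L_{\widehat U}M,\,X\bigr).$$
This proves (i). In (ii), the assertion about unions follows from (i), the one about $E\otimes(\cdot)$ follows by adjunction, and the others are clear.

For (iii), let $\Theta$ be the $\chi$-component of $E_\bullet\otimes(\cdot)$. It is a complex of exact endofunctors of $\mathcal C_\chi$, so it acts on $D^-(\mathcal C_\chi)$. Inclusion of the degree zero term is a natural morphism $\mathrm{Id}\to\Theta$. If $JX=0$, the differential $E_1\otimes X\to X$ vanishes, so $X\to\Theta X$ has a left inverse. Thus every morphism $M\to X[q]$ factors through $\Theta M$. The homology of $\Theta M$ lies in degrees $>n$, so the morphism vanishes if $q\le n$. $\square$

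For the principal block of $\mathcal O$, an estimate equivalent to the next one appears in [KMM], where it is proved by Koszul duality.

**Proposition 1.4.** *Let $\Delta\in\mathrm{Mod}_\chi$ be a simple generalized Verma module, induced from a finite-dimensional module over a parabolic subalgebra $\mathfrak p$. Then $T_q(\Delta)=0$ for $q<\dim(\mathfrak g/\mathfrak p)-e$.*

*Proof.* Let $X=T_q(\Delta)$ be the first nonzero one. It is a subquotient of $E_q\otimes\Delta$, so it lies in $\mathcal O$, and $\operatorname{GKdim}X\le e$. By Lemma 1.3, $\operatorname{Ext}^q_U(\Delta,X)\ne0$.

For objects of $\mathcal O$, the groups $\operatorname{Ext}_U$ are computed by the weight zero part of the Chevalley–Eilenberg complex. Indeed, a sufficiently general element of the Cartan subalgebra acts invertibly on the complementary part, and its action is null-homotopic. Transposition therefore shows that $\operatorname{Ext}_U$ is compatible with the duality of $\mathcal O$. Since $\Delta$ is simple, it is self-dual, and we get $\operatorname{Ext}^q_U(X^\vee,\Delta)\ne0$.

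Passing to good filtrations, we find $\operatorname{Ext}^q_{S\mathfrak g}(\operatorname{gr}X^\vee,\operatorname{gr}\Delta)\neq0$. For the standard filtration, $\operatorname{gr}\Delta$ is free over $S(\mathfrak g/\mathfrak p)$. The support of $\operatorname{gr}X^\vee$ has dimension at most $e$. The characterization of depth by Ext now gives $q\ge\dim(\mathfrak g/\mathfrak p)-e$. $\square$

## 2. A subalgebra in general position

Let $\mathcal B=G/B$ be the flag manifold. For $x\in\mathcal B$ write $\mathfrak b_x\supset\mathfrak n_x$ for the Borel subalgebra and its nilradical, and let $\mathfrak h=\mathfrak b_x/\mathfrak n_x$ be the abstract Cartan algebra. The positive roots are the weights of $\mathfrak g/\mathfrak b_x$. Thus the homogeneous line bundle $\mathcal O(\nu)$ with fiber $\mathbb C_\nu$ has sections when $\nu$ is dominant. We identify $Z$ with the polynomials on $\mathfrak h^*$ invariant under the dot-action of the Weyl group $W$.

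Fix a Lie subalgebra $\mathfrak k\subset\mathfrak g$, and put
$$d=\dim\mathcal B-\min_{x\in\mathcal B}\dim(\mathfrak k\cap\mathfrak n_x).$$
Let $K\subset G$ be the smallest connected algebraic subgroup whose Lie algebra $\bar{\mathfrak k}$ contains $\mathfrak k$. By a theorem of Chevalley, $[\bar{\mathfrak k},\bar{\mathfrak k}]=[\mathfrak k,\mathfrak k]\subset\mathfrak k$.

By an *eigenfunction* we mean a nonzero rational function on $G$ which is semi-invariant under $K$ on the left and under $B$ on the right. Equivalently, it is a $K$-semi-invariant rational section of some $\mathcal O(\nu)$, and we call $\nu$ its weight. The ring $\mathbb C[G]$ is factorial with constant units, so the prime factors of an eigenfunction are eigenfunctions.

Every character of $K$ occurs on an eigenfunction. Indeed, a rational section of the associated line bundle on $K\backslash G$ is a ratio of two regular $K$-semi-invariants. The regular $K$-semi-invariants with a given character form a $G$-module, which, if nonzero, has a $B$-eigenvector.

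Prime eigenfunctions correspond to $B$-stable prime divisors in $K\backslash G$. Let $P\supset B$ be the common stabilizer of these divisors. We need the following result, see [BLV], [Kn, Thm. 2.3, Prop. 2.4] and [Ti, Thm. 4.7].

**Local structure theorem 2.1.** *Let $L$ be a Levi subgroup of $P$. Let $L_0\subset L$ be the common kernel of the weights of the $K$-invariant eigenfunctions, so that $L_0\supset[L,L]$. There is a dense $P$-stable affine open subset of $K\backslash G$ on which all stabilizers in $P$ are $P$-conjugate to $L_0$.*

Put $\mathcal P=G/P$, with projection $\pi:\mathcal B\to\mathcal P$. For $y\in\mathcal P$ write $\mathfrak p_y\supset\mathfrak u_y$ for the parabolic subalgebra and its nilradical. Put $\mathfrak z=\mathfrak p_y/[\mathfrak p_y,\mathfrak p_y]$, so that $\mathfrak z^*\subset\mathfrak h^*$.

The complement of the open set in 2.1 is a divisor, defined by a regular eigenfunction $f$. After multiplying $f$ by finitely many further eigenfunctions, we may assume two things:

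- the weight $\omega$ of $f$ is ample on $\mathcal P$;
- every character of $K\times B$ that occurs on an eigenfunction occurs on a Laurent monomial in the prime factors of $f$.

Let $\Omega\subset\mathcal P$ be the locus $f\ne0$. It is affine and $K$-stable. For $y\in\Omega$, the group $K\cap P_y$ is a conjugate of $L_0$, and its derived Lie algebra $\mathfrak s_y$ lies in $\mathfrak k$. Thus
$$[\mathfrak p_y,\mathfrak p_y]=\mathfrak s_y\oplus\mathfrak u_y,\qquad \mathfrak s_y\subset\mathfrak k\ \text{ is semisimple},\qquad\mathfrak k\cap\mathfrak u_y=0.\tag{2.2}$$
In particular $\mathfrak k\cap\mathfrak n_x=\mathfrak s_y\cap\mathfrak n_x$ for $x\in\pi^{-1}(y)$. It follows that $d=\dim\mathcal P$.

A *logarithm* is a formal complex linear combination of symbols $\log p$, where $p$ runs over the prime factors of $f$. For $\ell=\log p$, let $\nu_\ell\in\mathfrak z^*$ be the weight of $p$, and let $\kappa_\ell$ be the character of $\bar{\mathfrak k}$ on $p$. For $\xi\in\mathfrak g$ put $\xi(\ell)=(\xi p)/p\in\mathbb C[\Omega]$. Extend these definitions linearly in $\ell$. Then
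$$\xi(\ell)=\kappa_\ell(\xi)\quad(\xi\in\bar{\mathfrak k}),\qquad\qquad \xi(\ell)(y)=\nu_\ell(\xi)\quad(\xi\in\mathfrak p_y).\tag{2.3}$$

Call $\ell$ *admissible* if $\kappa_\ell$ agrees on $\mathfrak k$ with the differential of an algebraic homomorphism $K\to\mathbb G_a$. When $\mathfrak k$ is algebraic, this just means $\kappa_\ell=0$. Choose a basis $\ell_1,\dots,\ell_r$ of the space of admissible logarithms, and put $\ell_0=\log f$. Write $\nu_i=\nu_{\ell_i}$, so that $\nu_0=\omega$. Let $\mathfrak a^*\subset\mathfrak h^*$ be the span of $\nu_1,\dots,\nu_r$.

**Lemma 2.4.** *Let $x\in\pi^{-1}(\Omega)$, and let $h\in\mathfrak h$ be annihilated by $\mathfrak a^*$. Then $h$ is the image of an element $\xi\in\mathfrak k\cap\mathfrak b_x$ which is semisimple in $\mathfrak g$.*

*Proof.* By the choice of $f$, the weights of all $K$-invariant eigenfunctions lie in $\mathfrak a^*$. Hence, by 2.1, $h$ lifts to an element $\xi$ of the Lie algebra of a maximal torus of $K\cap B_x$. We must show that $\xi\in\mathfrak k$.

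Let $\varphi$ be a linear form on $\bar{\mathfrak k}$ that vanishes on $\mathfrak k$, and so on $[\bar{\mathfrak k},\bar{\mathfrak k}]$. The group $K/[K,K]$ is the product of a torus and a vector group. Therefore $\varphi=\kappa_\ell+\varphi'$, where $\ell$ is a logarithm and $\varphi'$ is the differential of a homomorphism to $\mathbb G_a$. Since $\varphi|_{\mathfrak k}=0$, the logarithm $\ell$ is admissible. So $\kappa_\ell(\xi)=\nu_\ell(h)=0$ by (2.3). Also $\varphi'(\xi)=0$, because $\xi$ is semisimple. Thus $\varphi(\xi)=0$. $\square$

## 3. Embedding into $\mathcal D$-modules

Fix a class $\mathcal F$ of finite-dimensional $\mathfrak k$-modules closed under finite direct sums, subquotients and $E\otimes(\cdot)$. Every finite-dimensional rational $K$-module is a subquotient of a $G$-module. So $\mathcal F$ is also closed under tensoring with such modules.

**Definition.** Let $\mathcal C\subset\mathrm{Mod}$ be the full subcategory of modules that are sums of $\mathfrak k$-submodules belonging to $\mathcal F$. Put $\mathcal C_\chi=\mathcal C\cap\mathrm{Mod}_\chi$.

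The category $\mathcal C_\chi$ is closed under subquotients and arbitrary direct sums. It is therefore a Grothendieck category, and has enough injectives.

Let $\widetilde{\mathcal D}$ be the quotient of the sheaf of algebras $\mathcal O_{\mathcal B}\otimes U$ by the ideal generated by the bundle of the $\mathfrak n_x$; cf. [BG, §2]. For $M\in\mathrm{Mod}$, the sheaf $\widetilde{\mathcal D}\otimes_UM$ has fibers $M/\mathfrak n_xM$. It is a finite direct sum of generalized weight components for $\mathfrak h$. Write $F_\lambda(M)$ for the stalk of its $\lambda$-component at the generic point of $\mathcal B$. The functor $F_\lambda$ commutes with direct limits.

Call $\lambda$ *regular dominant* if $\langle\lambda+\rho,\check\alpha\rangle\notin\mathbb Z_{\le0}$ for all positive roots $\alpha$. We use three known facts.

**(3.1)** For regular dominant $\lambda$, the functor $F_\lambda$ is exact. This follows from the localization theorem [BB1], [BB3, Thm. 3.3.1].

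**(3.2)** If $M\neq0$ is finitely generated, then $M/\mathfrak n_xM\ne0$ for all $x$ in a dense open subset of $\mathcal B$. This is the main theorem of [BB2].

**(3.3)** If $M$ is finitely generated, then $\widetilde{\mathcal D}\otimes_UM$ is $\mathcal O$-projective over a dense affine open set, by generic freeness. Hence a section that vanishes in all fibers over a dense open set vanishes at the generic point.

**Lemma 3.4.** *Given $\chi$, there are finitely many pairs $(E_j,\lambda_j)$, with $\lambda_j\in\mathfrak z^*$ regular dominant, such that each nonzero $M\in\mathcal C_\chi$ has $F_{\lambda_j}(E_j\otimes M)\ne0$ for some $j$.*

*Proof.* Write $\mathfrak l=\operatorname{Lie}L$. Let $V_j$ run through the finite-dimensional simple $\mathfrak l$-modules whose highest weights lie in the $W$-orbit attached to $\chi$. Choose a simple $E_j$ such that $E_j/\mathfrak u_yE_j$ is dual to $V_j$ over $[\mathfrak l,\mathfrak l]$. Then the $\mathfrak p_y$-module $E_j\otimes V_j$ has a one-dimensional quotient, of some weight $\lambda_j\in\mathfrak z^*$. Adding a large multiple of $\omega$ to the highest weight of $E_j$ makes $\lambda_j$ regular dominant.

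By (3.1) we may assume that $M$ is finitely generated. Take $x$ as in (3.2), with $y=\pi(x)\in\Omega$. By (2.2), $M/\mathfrak u_yM$ is a direct sum of modules $V\otimes M_V$, where $V$ is a finite-dimensional simple $[\mathfrak l,\mathfrak l]$-module and $M_V$ is a module over the center of $\mathfrak l$. Now $M/\mathfrak n_xM$ has a one-dimensional $\mathfrak h$-quotient, with weight in the orbit attached to $\chi$. It follows that $M/\mathfrak u_yM$ has some $V_j$ as a quotient.

Hence the $\lambda_j$-component of $\widetilde{\mathcal D}\otimes_U(E_j\otimes M)$ has a nonzero fiber at $x$. A single $j$ serves for a dense set of points $x$. Since the support of a coherent $\widetilde{\mathcal D}$-module is closed, the lemma follows. $\square$

Let $\mathcal D$ be the quotient of $\mathcal O_{\mathcal P}\otimes U$ by the ideal generated by the bundle of the $[\mathfrak p_y,\mathfrak p_y]$. It contains $S\mathfrak z$ as a central subalgebra. Its specialization $\mathcal D_\lambda$ at $\lambda\in\mathfrak z^*$ is a sheaf of twisted differential operators on $\mathcal P$. Put $D=\Gamma(\Omega,\mathcal D)$. A $D$-module has *generalized weight* $\lambda$ if all $h-\lambda(h)$, $h\in\mathfrak z$, act locally nilpotently.

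**Proposition 3.5.** *Every $M\in\mathcal C_\chi$ embeds in $\bigoplus_jE_j^*\otimes N_j$, where $N_j$ is a $D$-module of generalized weight $\lambda_j$ that belongs to $\mathcal C$.*

*Proof.* Let $N_j$ be the $\lambda_j$-component of $D\otimes_U(E_j\otimes M)$. It is a quotient of the $\mathfrak g$-module $\mathbb C[\Omega]\otimes E_j\otimes M$, so it lies in $\mathcal C$. The natural maps $E_j\otimes M\to N_j$ give a map $M\to\bigoplus E_j^*\otimes N_j$. Let $M'$ be its kernel.

Take $m\in E_j\otimes M'$. There is a finitely generated submodule $M_0\subset E_j\otimes M$, containing $m$, such that $m$ maps to zero in the $\lambda_j$-component of $D\otimes_UM_0$. Let $y=\pi(x)\in\Omega$. The module $M_0/\mathfrak u_yM_0$ is a sum of finite-dimensional simple $[\mathfrak l,\mathfrak l]$-modules, and $\lambda_j\in\mathfrak z^*$. Hence the map
$$M_0/\mathfrak n_xM_0\longrightarrow M_0/[\mathfrak p_y,\mathfrak p_y]M_0$$
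is bijective on $\lambda_j$-components. Its target is the fiber of $D\otimes_UM_0$ at $y$. By (3.3), $m$ maps to zero in $F_{\lambda_j}(M_0)$, and so in $F_{\lambda_j}(E_j\otimes M)$.

The images of the elements $m$ span $F_{\lambda_j}(E_j\otimes M')$ over $\mathbb C(\mathcal B)$. By (3.1) this space is therefore zero, for every $j$. Lemma 3.4 gives $M'=0$. $\square$

## 4. Adjoining logarithms

In this section $\lambda\in\mathfrak z^*$ is regular dominant, and $N\in\mathcal C$ is a $D$-module of generalized weight $\lambda$.

Regard $\ell_0,\dots,\ell_r$ as independent variables, and put $t_i=\partial/\partial\ell_i$. Let $\xi\in\mathfrak g$ act on $N[\ell_0,\dots,\ell_r]$ by
$$\xi_N+\sum_i\xi(\ell_i)\,t_i .\tag{4.1}$$
By (2.3) this is a $D$-module on which $h\in\mathfrak z$ acts by $h_N+\sum\nu_i(h)t_i$. It has the submodules
$$N\subset N^{\log}:=N[\ell_1,\dots,\ell_r].$$
Over $\mathfrak k$ we have $N^{\log}=N\otimes\mathbb C[\ell_1,\dots,\ell_r]$. By admissibility, the second factor is the restriction of a rational $K$-module, with $K$ acting by translations. Hence $N^{\log}\in\mathcal C$.

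**Theorem 4.2.** *The module $N^{\log}$ is $(e,d-e)$-acyclic for all $0\le e<d$.*

We begin with a reduction. The functor $N\mapsto N^{\log}$ is exact and commutes with directed unions. Every nonzero $N$ contains a simple finite-dimensional $\mathfrak k$-submodule on which $\mathfrak z$ acts by $\lambda$. By transfinite induction and Lemma 1.3(ii), we may assume for the rest of this section that $N$ is generated over $D$ by one such submodule $S$.

Then $\mathfrak z$ acts on $N$ by $\lambda$. Moreover, *every $\xi\in\mathfrak k$ that is semisimple in $\mathfrak g$ acts diagonalizably on $N$*. Indeed, by Lie's theorem $S$ is the tensor product of a character and a module over $\mathfrak k/\operatorname{rad}\mathfrak k$. The image of $\xi$ in this quotient is ad-diagonalizable, so $\xi$ is diagonalizable on $S$. Finally, $N$ is a quotient of the tensor product of $S$ with the rational $K$-module $\mathbb C[\Omega]\otimes U$.

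For a finite-dimensional rational $P$-module $V$, let $\mathcal V$ be the associated bundle on $\mathcal P$. Define $\mathfrak g$-modules
$$N(V)=\mathcal V(\Omega)\otimes_{\mathbb C[\Omega]}N^{\log}\quad\subset\quad N'(V)=\mathcal V(\Omega)\otimes_{\mathbb C[\Omega]}N[\ell_0,\dots,\ell_r].$$
These depend exactly on $V$, and $N(E\otimes V)=E\otimes N(V)$.

If $V$ is simple with highest weight $\mu$, then $\mathcal V=\pi_*\mathcal O(\mu)$. So $N'(V)$ is the space of sections of the $\widetilde{\mathcal D}$-module $\mathcal O(\mu)\otimes\pi^*N[\ell_0,\dots,\ell_r]$ over $\pi^{-1}(\Omega)$. Consequently $z\in Z$ acts on it by
$$z\bigl(\lambda+\mu+t_0\nu_0+\dots+t_r\nu_r\bigr).\tag{4.3}$$
It follows that $N'(V)\in\mathrm{Mod}$ and $N(V)\in\mathcal C$ for every $V$.

Put $R=\mathbb C[[t_1,\dots,t_r]]$. A nonzero power series in the $t_i$ acts surjectively on polynomials in the $\ell_i$. Thus $N(V)$ is divisible over $R$, and $N'(V)$ is divisible over $R[[t_0]]$.

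Let $\mathcal D_R=\mathcal D\otimes_{S\mathfrak z}R$, where $\mathfrak z$ maps to $R$ by $\lambda+\sum_{i\ge1}t_i\nu_i$. Put $D_R=\Gamma(\Omega,\mathcal D_R)$. Consider quasi-coherent right $\mathcal D_R$-modules with a compatible $G$-action. Each has a left $\mathfrak g$-action commuting with $\mathcal D_R$, namely the derivative of the $G$-action plus the right action. Equivariant morphisms respect this left action.

Since $\mathcal P$ is homogeneous, taking the fiber at the base point is exact and faithful on these modules. Each of them is a union of equivariant coherent $\mathcal O$-submodules, hence a quotient of a direct sum of modules $\mathcal V\otimes_{\mathcal O}\mathcal D_R$. We have
$$N(V)=\Gamma(\Omega,\mathcal V\otimes_{\mathcal O}\mathcal D_R)\otimes_{D_R}N^{\log}.\tag{4.4}$$
The fiber of $\mathcal V\otimes_{\mathcal O}\mathcal D_R$ is the deformed generalized Verma module
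$$\Delta_R(V)=U\otimes_{U\mathfrak p}\bigl(V\otimes R\otimes\det(\mathfrak g/\mathfrak p)\bigr).$$
For simple $V$, the center acts on this sheaf and on its fiber by (4.3) with $t_0=0$.

We recall Wallach's criterion [Hu, Thm. 9.12], which holds over any field of characteristic zero. In our conventions it reads as follows.

**(4.5)** Let $V_\sigma$ be a finite-dimensional simple $\mathfrak l$-module with highest weight $\sigma$. If $\langle\sigma+\rho,\check\alpha\rangle\notin\mathbb Z_{<0}$ for all roots $\alpha$ of $\mathfrak g/\mathfrak p$, then $U\otimes_{U\mathfrak p}(V_\sigma\otimes\det(\mathfrak g/\mathfrak p))$ is simple.

The next proposition is the key step. No dominance condition is imposed on $V$.

**Proposition 4.6.** *No module $N(V)$ has a nonzero quotient in $\mathrm{Mod}^{\le d-1}$.*

*Proof.* We may assume $d\geq 1$. Let $Q$ be the functor on $\mathrm{Mod}$ that takes the largest quotient in $\mathrm{Mod}^{\le d-1}$. By Lemma 1.1 it exists and is right exact.

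Suppose that $QN(V)\ne0$. By Lemma 3.4, $F_{\lambda'}(E\otimes QN(V))\neq0$ for some $E$ and some regular dominant $\lambda'$. The module $E\otimes QN(V)$ is a quotient of $QN(E\otimes V)$. So the right exact functor $F_{\lambda'}QN(\cdot)$ is nonzero on $E\otimes V$, and hence on one of its composition factors.

We may thus assume that $V$ is simple, with highest weight $\mu$, and that $F_{\lambda'}QN(V)\ne0$. Put $\sigma=\lambda+\mu$. By (3.1), the module
$$Y=F_{\lambda'}N'(V)$$
is nonzero. It is divisible, hence faithful, over $\mathbb C[t_0,\dots,t_r]$. It also carries a commuting action of $S\mathfrak h$.

*Step 1. If $h\in\mathfrak h$ is annihilated by $\mathfrak a^*$, then $h$ acts on $Y$ by $\lambda'(h)+\omega(h)t_0$.*

Take $x\in\pi^{-1}(\Omega)$, and lift $h$ to $\xi$ as in Lemma 2.4. By (2.3), the function $\xi(\ell_i)$ is the constant $\nu_i(h)$. This is $\omega(h)$ for $i=0$, and is zero otherwise. Formula (4.1) therefore shows that $\xi-\omega(h)t_0$ is diagonalizable on $N'(V)$.

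Let $M_0\subset N'(V)$ be a finitely generated $t_0$-stable submodule. On the $\lambda'$-component of $M_0/\mathfrak n_xM_0$, the operator $h-\omega(h)t_0-\lambda'(h)$ is both diagonalizable and locally nilpotent. So it is zero there. By (3.3) it is zero on $F_{\lambda'}(M_0)$. Passing to the limit over $M_0$ gives the claim.

*Step 2. There is $w\in W$ with*
$$w\cdot\sigma=\lambda',\qquad w\mathfrak a^*=\mathfrak a^*,\qquad w\omega\in\omega+\mathfrak a^*.\tag{4.7}$$

Let $\Xi\subset\mathbb C^{r+1}\times\mathfrak h^*$ be the zero set of the annihilator of $Y$ in $\mathbb C[t_0,\dots,t_r]\otimes S\mathfrak h$. A polynomial that does not vanish at $(0,\lambda')$ acts invertibly on $Y$. Hence every irreducible component of $\Xi$ contains this point. By faithfulness, some component dominates $\mathbb C^{r+1}$.

By (4.3), $\Xi$ lies in the union of the graphs of the maps
$$t\longmapsto w\cdot\bigl(\sigma+t_0\nu_0+\dots+t_r\nu_r\bigr),\qquad w\in W.$$
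So the dominating component is one of these graphs. Since it contains $(0,\lambda')$, we have $w\cdot\sigma=\lambda'$. Step 1 then gives $w(\sum t_i\nu_i)\in t_0\omega+\mathfrak a^*$ for all $t$. This proves (4.7).

*Step 3. The module $\Delta_R(V)$ becomes simple over the fraction field of $R$.*

Let $\alpha$ be a root of $\mathfrak g/\mathfrak p$. By (4.5), it suffices to show that $\langle\sigma+\rho+\sum_{i\ge1}t_i\nu_i,\check\alpha\rangle$ is not a negative integer. This element is nonconstant unless $\check\alpha$ is annihilated by $\mathfrak a^*$. In that case $w\check\alpha$ is annihilated by $\mathfrak a^*$ too. By (4.7) and the ampleness of $\omega$,
$$\langle\omega,w\check\alpha\rangle=\langle w\omega,w\check\alpha\rangle=\langle\omega,\check\alpha\rangle>0 .$$
Thus $w\alpha$ is positive, and
$$\langle\sigma+\rho,\check\alpha\rangle=\langle\lambda'+\rho,w\check\alpha\rangle\notin\mathbb Z_{\le0}.$$

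*Step 4. Conclusion.*

Let $J$ be the ideal of Lemma 1.1 for $e=d-1$ and the central character of $\sigma$. The specialization of $\Delta_R(V)$ at $t=0$ lies in $\mathcal O$ and has Gelfand–Kirillov dimension $d$. So $J\Delta_R(V)\neq0$. Since $\Delta_R(V)$ is $R$-free, Step 3 shows that $\Delta_R(V)/J\Delta_R(V)$ is a torsion $R$-module. It is finitely generated over $U\otimes R$, so it is killed by some nonzero $a\in R$.

As the fiber functor is exact and faithful, $a$ kills $(\mathcal V\otimes\mathcal D_R)/J(\mathcal V\otimes\mathcal D_R)$. By (4.4), it kills $N(V)/JN(V)=QN(V)$. But this module is divisible over $R$. Hence it is zero, a contradiction. $\square$

*Proof of Theorem 4.2.* Put $c=d-e$. Use the resolution (1.2) for $e$ and the central character of $\lambda$. The map $U\to\Gamma(\mathcal P,\mathcal D_R)$ extends to $\widehat U$. We thus obtain a complex $E_\bullet\otimes\mathcal D_R$ of free equivariant right $\mathcal D_R$-modules. Denote its homology by $\mathcal H_q$.

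The fiber of this complex is $E_\bullet\otimes\Delta_R(\mathbb C)$. Under a maximal torus of $P$, it splits into complexes of free $R$-modules of finite rank. The specialization of $\Delta_R(\mathbb C)$ at $t=0$ is simple, by (4.5). By Proposition 1.4, the specialized complex has no homology in degrees $<c$. Nakayama's lemma gives the same for $E_\bullet\otimes\Delta_R(\mathbb C)$. Hence $\mathcal H_q=0$ for $q<c$.

Since $\Omega$ is affine and $E_\bullet\otimes N^{\log}=(E_\bullet\otimes D_R)\otimes_{D_R}N^{\log}$, we conclude that
$$T_q(N^{\log})=0\quad(q<c),\qquad T_c(N^{\log})=\mathcal H_c(\Omega)\otimes_{D_R}N^{\log}.$$
The sheaf $\mathcal H_c$ is a quotient of a sum of modules $\mathcal V\otimes\mathcal D_R$. By (4.4), the $\mathfrak g$-module $T_c(N^{\log})$ is then a quotient of a sum of modules $N(V)$. It lies in $\mathrm{Mod}^{\le e}$, so it vanishes by Proposition 4.6. Lemma 1.3(i) completes the proof. $\square$

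## 5. The Structure-theorem

The modules with $d(M)\le e$ form a localizing subcategory $\mathcal C_\chi^{\le e}\subset\mathcal C_\chi$. Write $\mathbb V_e:\mathcal C_\chi\to\mathcal C_\chi/\mathcal C_\chi^{\le e}$ for the quotient functor.

**Structure-theorem 5.1.** *Let $\mathfrak k$, $\mathcal F$ and $\chi$ be arbitrary, and let $I$ be an injective object of $\mathcal C_\chi$.*

(i) *For $0\le e<d$ and $X\in\mathcal C_\chi^{\le e}$, one has $\operatorname{Ext}^i_{\mathcal C_\chi}(I,X)=0$ for all $i\le d-e$.*

(ii) *For $0\le e<d$ and any $M\in\mathcal C_\chi$, the natural map*
$$\operatorname{Ext}^i_{\mathcal C_\chi}(I,M)\longrightarrow\operatorname{Ext}^i(\mathbb V_eI,\mathbb V_eM)$$
*is bijective for $i<d-e$ and injective for $i=d-e$. In particular,*
$$\operatorname{Hom}_U(I,M)\xrightarrow{\ \sim\ }\operatorname{Hom}(\mathbb V_{d-1}I,\mathbb V_{d-1}M).$$

(iii) *One has $d(M)\le d$ for all $M\in\mathcal C_\chi$, and $d(I)=d$ if $I\neq0$.*

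*Proof.* By Proposition 3.5, $I$ embeds in $\bigoplus_jE_j^*\otimes N_j^{\log}$. This module lies in $\mathcal C$, so $I$ is a direct summand of it. By Theorem 4.2 and Lemma 1.3(ii), $I$ is $(e,d-e)$-acyclic. Part (i) follows from Lemma 1.3(iii).

The functor $\mathbb V_e$ has a right adjoint $\mathbb S$ with $\mathbb V_e\mathbb S=\mathrm{Id}$, see [Ga]. The cone $C$ of $M\to R\mathbb S(\mathbb V_eM)$ is killed by $\mathbb V_e$. So its cohomology lies in $\mathcal C_\chi^{\le e}$, in degrees $\ge-1$. By (i), $\operatorname{Hom}(I,C[i])=0$ for $i<d-e$. The long exact sequence gives (ii).

The image of $U$ in $\Gamma(\mathcal P,\mathcal D_\lambda)$ has Gelfand–Kirillov dimension at most $2\dim\mathcal P=2d$. Hence $d(N_j)\le d$ in Proposition 3.5, and so $d(M)\le d$. If $d(I)<d$, then $\operatorname{Hom}(I,I)=0$ by (i). This proves (iii). $\square$

**Examples 5.2.** (a) Let $\mathfrak k$ be parabolic, and let $\mathcal F$ consist of the modules diagonalizable over a Cartan subalgebra. Then $\mathcal C$ consists of direct limits of objects of parabolic category $\mathcal O$, whose injectives remain injective in $\mathcal C$. We recover the theorems of [So] and [St].

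(b) Theorem 5.1 holds for $(\mathfrak g,H)$-modules, for any Harish-Chandra pair with $H$ linear algebraic and $\operatorname{Lie}H\subset\mathfrak g$. If $H$ is connected, let $\mathcal F$ consist of the rational modules over a finite cover of $H$ that maps to $G$. The $(\mathfrak g,H)$-modules then form a direct factor of $\mathcal C$. In general, restriction to the identity component $H^0$ preserves injectives, and Ext-groups for $H$ are the $H/H^0$-invariants of those for $H^0$. This gives (i), and the rest follows as before. All real semisimple groups with finite center are included, quasi-split or not. For them $d$ is the dimension of the nilradical of a minimal real parabolic subalgebra.

(c) Let $\mathfrak k$ consist of nilpotent elements, and let $\mathcal F$ consist of the modules whose only composition factor is a fixed character. This gives Whittaker categories. A Cartan subalgebra gives weight modules, and $\mathfrak k=0$ gives all of $\mathrm{Mod}_\chi$.

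**Proposition 5.3.** *For every $c\ge1$ there is an example with $d-e=c$ in which the vanishing in 5.1(i) fails for $i=c+1$, and the map in 5.1(ii) is not surjective for $i=c$.*

*Proof.* Put $n=c+1$. Take $\mathfrak g=\mathfrak{so}_{n+1}$ and $\mathfrak k=\mathfrak{so}_n$, with $\mathcal F$ the class of semisimple modules. Let $\chi$ be the central character of the trivial module $\mathbb C$, and let $e=0$. The corresponding real group is $SO(n,1)$, so $d=n-1=c$.

By the Artin–Rees lemma, $\mathcal C_\chi$ is closed under essential extensions among all $(\mathfrak g,\mathfrak k)$-modules. Its Ext-groups are therefore given by relative Lie algebra cohomology. They vanish in degrees $>n$, and $\operatorname{Ext}^n(\mathbb C,\mathbb C)=H^n(S^n)\ne0$.

Let $I$ be the injective hull of $\mathbb C$. Then $\operatorname{Ext}^n(I,\mathbb C)$ maps onto $\operatorname{Ext}^n(\mathbb C,\mathbb C)$, so it is nonzero. Hence $\operatorname{Ext}^c(I,I/\mathbb C)\ne0$. By 5.1(ii) this group embeds in $\operatorname{Ext}^c(\mathbb V_0I,\mathbb V_0I)$, whereas $\operatorname{Ext}^c(I,I)=0$. $\square$

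*Remark 5.4.* The central character must be a generalized one. Among weight $\mathfrak{sl}_2$-modules on which $Z$ acts exactly as on $\mathbb C$, the module $\mathbb C[z,z^{-1}]$ of functions on $\mathbb C^*\subset\mathbb P^1$ is injective. Yet the sequence
$$0\to\mathbb C\to\mathbb C[z]\oplus\mathbb C[z^{-1}]\to\mathbb C[z,z^{-1}]\to0$$
does not split.

## 6. Applications to translation functors

In general we know the target of $\mathbb V_{d-1}$ only as a quotient category. We now determine when this functor has the concrete form used in [BG].

Let $\lambda$ be an integral weight with $\lambda+\rho$ dominant, and let $W_\lambda$ be its stabilizer for the dot-action. Write $\mathrm{Mod}_\lambda$ and $\mathcal C_\lambda$ for our categories at the central character of $\lambda$. Let $\theta^-:\mathrm{Mod}_\lambda\to\mathrm{Mod}_{-\rho}$ be the translation functor, and $\theta^+$ its adjoint. Put $A=\mathbb C[\mathfrak h^*]^{W_\lambda}$, a free $Z$-module of finite rank.

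By [BG, 1.2, 1.4], the algebra $A$ acts naturally on every $M\in\mathrm{Mod}_\lambda$. After a shift of the variable by $\lambda+\rho$, the induced action on $\theta^-M$ extends that of $Z$. Thus $\theta^-$ lifts to an exact functor
$$\mathbb V:\mathcal C_\lambda\to\mathcal C^A_{-\rho},$$
where the target consists of the $U\otimes_ZA$-modules that lie in $\mathcal C_{-\rho}$.

**Theorem 6.1.** *If $\mathcal C_\lambda\neq0$, the following conditions are equivalent:*

(i) *$\mathfrak k\cap\mathfrak n_x=0$ for some $x\in\mathcal B$;*

(ii) *the functor $\mathbb V$ is nonzero;*

(iii) *for every injective $I\in\mathcal C_\lambda$ and every $M\in\mathcal C_\lambda$, the natural map*
$$\operatorname{Hom}_U(I,M)\to\operatorname{Hom}_{U\otimes_ZA}(\mathbb VI,\mathbb VM)$$
*is bijective.*

*Proof.* The left adjoint of $\mathbb V$ sends $X$ to the largest quotient of $\theta^+X$ on which the two actions of $A$ agree. The faithfully flat base change $\mathbb C[\mathfrak h^*]\otimes_A(\cdot)$ turns this adjoint pair into the pair $(\widetilde\theta^+_\ell,\widetilde\theta^-)$ of [BG, 1.5]. The unit of the latter pair is an isomorphism by [BG, 3.1(ii)]. That result is stated for finitely generated modules, and it extends by direct limits. So the unit of our pair is an isomorphism too, and $\mathbb V$ induces an equivalence
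$$\mathcal C_\lambda/\operatorname{Ker}\mathbb V\simeq\mathcal C^A_{-\rho}.$$

Next we recall why $\theta^-M\ne0$ if and only if $d(M)=\dim\mathcal B$. The central reduction of $U$ at $-\rho$ is a simple algebra, which gives one implication. Conversely, if $d(M)=\dim\mathcal B$, then some subquotient $M'$ of $M$ is a faithful module over the central reduction $U_\lambda$. On $U_\lambda$-modules, $\theta^-$ is the image of a fixed nonzero idempotent in $\operatorname{End}(E)\otimes U_\lambda$, for a suitable $E$. Hence $\theta^-M'\neq0$.

Condition (i) means that $d=\dim\mathcal B$. In that case $\mathbb V$ is identified with $\mathbb V_{d-1}$, and (iii) follows from 5.1(ii). Clearly (iii) implies (ii). Finally, (ii) implies (i) by 5.1(iii). $\square$

Write $\mathfrak Z(\mathcal A)$ for the center of a category $\mathcal A$, that is, the endomorphism algebra of its identity functor.

**Endomorphism-theorem 6.2.** *For all $\mathfrak k$, $\mathcal F$ and $\chi$, the natural map*
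$$\mathfrak Z(\mathcal C_\chi)\to\mathfrak Z(\mathcal C_\chi/\mathcal C_\chi^{\le d-1})$$
*is an isomorphism. If $\mathfrak k\cap\mathfrak n_x=0$ for some $x$, then for $\lambda$ as above there is a canonical algebra isomorphism*
$$\mathfrak Z(\mathcal C_\lambda)\simeq\mathbb C[\mathfrak h^*]^{W_\lambda}\otimes_Z\mathfrak Z(\mathcal C_{-\rho}).$$

*Proof.* The center of $\mathcal C_\chi$ equals the center of its category of injectives. By Theorem 5.1, $\mathbb V_{d-1}$ is fully faithful on injectives. So a central element of the quotient determines a unique central element of $\mathcal C_\chi$ with the same action on all objects $\mathbb V_{d-1}I$. Every object of the quotient embeds in one of these. This proves the first assertion.

For the second, it remains to compute $\mathfrak Z(\mathcal C^A_{-\rho})$. Every object of $\mathcal C^A_{-\rho}$ is a quotient of some $A\otimes_ZX$ with $X\in\mathcal C_{-\rho}$. So a central element is determined by the natural map $X\to A\otimes_ZX$ that it induces. Since $A$ is free of finite rank over $Z$, such maps are exactly the elements of $A\otimes_Z\mathfrak Z(\mathcal C_{-\rho})$. Each of these acts centrally on $\mathcal C^A_{-\rho}$. $\square$

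For the category $\mathcal O$ one has $\mathfrak Z(\mathcal C_{-\rho})=\mathbb C$. The right-hand side is then the algebra of $W_\lambda$-invariants in the coinvariant algebra, as in [So] and [BG, 4.3].
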